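\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}

\title[Tree Matroids: The Excluded Minors]{From Lattice Path Matroids
  to Tree Matroids: The Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The bases of a lattice path matroid are the sets of a given size
  that obey bounds on the two sides of each edge of a path.  We
  replace the path by a tree.  For every $k\geq 2$, we find the
  excluded minors of the class that arises from trees with at most $k$
  leaves; the case $k=2$ is Bonin's theorem on lattice path matroids.
  When all trees are allowed, the excluded minors are the rank-$3$
  wheel, the rank-$3$ whirl, and one further matroid of each rank at
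  least three.  For every minor-closed class of trees, the excluded
  minors form finitely many families, each given by linear conditions
  on finitely many parameters.  We show that multi-path matroids have
  no such description.
\end{abstract}

\maketitle

\section{Introduction}

Place the elements of a set $E$ on the vertices of a tree, so that
each edge divides $E$ into two sides.  A tree matroid is a matroid
whose bases are the subsets of a given size that obey an upper bound
on each side.  Paths give the class $\mathcal{L}$ of lattice path
matroids, whose excluded minors were found by J.~Bonin~\cite{bonin}.
Trees with at most $k$ leaves, along with direct sums, give classes
$\mathcal{L}=\mathcal{L}_2\subsetneq\mathcal{L}_3\subsetneq\cdots$,
each closed under minors and duals.  We find the excluded minors of
every class in this chain and of their union, the class of all tree
matroids.  The list for the union is part of Bonin's list, so
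excluding that part alone already forces a tree structure; the rest of
his list only prevents the tree from branching.  We also treat
arbitrary minor-closed classes of trees.  The proofs do not use
Bonin's theorem, which we recover as a corollary.

We mention the closest earlier work.  The theory of $\mathcal{L}$ was
developed in~\cite{lpm1,lpm2}.  J.~Oxley, K.~Prendergast, and
D.~Row~\cite{opr} found the excluded minors of the smaller class of
nested matroids, and J.~Bonin, C.~Chun, and T.~Fife~\cite{bcf} treated
lattice path polymatroids within the class of Boolean polymatroids.
T.~Fife and J.~Oxley~\cite{laminar} found the excluded minors of
laminar matroids; these matroids and their duals are tree matroids.
Both~\cite{bonin} and~\cite{laminar} contain an argument that reduces
an excluded minor to two circuit-hyperplanes with one common element,
and Section~\ref{sec:cross} has the same aim.  Split matroids, whose
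excluded minors were found by A.~Cameron and D.~Mayhew~\cite{split},
arise from a different compatibility condition on the flats that we
use.  That upper and lower bounds on a laminar family define a matroid
is known from the theory of generalized polymatroids~\cite{ft}.  Other
minor-closed classes that contain $\mathcal{L}$ include the multi-path
matroids~\cite{multi}, in which a cycle replaces the path, and the
positroids~\cite{arw}; see~\cite{positroid,park} for partial results
on the excluded minors of the latter.  We do not determine the
excluded minors of multi-path matroids, but we show that, in contrast
to what happens for trees, there are exponentially many of each large
size.

\section{Background}\label{sec:background}

Our matroid terminology follows~\cite{ox}.  We write $E$ for $E(M)$
and $\lambda(X)$ for $r(X)+r(E-X)-r(M)$.  We use Tutte's theorem that
if $M$ is connected and $z\in E$, then $M\del z$ or $M/z$ is
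connected~\cite[Theorem~4.3.1]{ox}.

\subsection{Flacets}
A \emph{flacet} of a connected matroid $M$ is a set $F$ with $2\leq
|F|\leq |E|-2$ for which $M|F$ and $M/F$ are connected.  (The term is
from~\cite{fs}; the size conditions omit the trivial cases.)  Flacets
are cyclic flats, and their complements are the flacets of $M^*$.  If
$F$ and $G$ are flacets and $F\not\subseteq G$, then $|F-G|\geq 2$
since $F$ is cyclic and $G$ is a flat.  The next lemma is part of the
known description of the facets of base polytopes~\cite{fs}.

\begin{lemma}\label{lem:bases}
  Let $M$ be connected.  A set $B$ of size $r(M)$ is a basis if and
  only if $|B\cap F|\leq r(F)$ for every flacet $F$.
\end{lemma}

\begin{proof}
  Bases satisfy the inequalities.  Assume $B$ contains a circuit $C$.
  Since $|B-C|<r(M/C)$, some component $K$ of $M/C$ has $|B\cap
  K|<r_{M/C}(K)$.  Set $F=E-K$.  Then $r(F)=r(M)-r_{M/C}(K)<|B\cap F|$,
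  and $M/F=(M/C)|K$ is connected.  Both $F$ and $K$ have at least two
  elements since $M$ has no loops or coloops.  A component $Y$ of
  $M|F$ that does not contain $C$ would be a separator of $M/C$ with
  $r_{M/C}(Y)=r(Y)$, and hence a separator of $M$.  Thus $M|F$ is
  connected and $F$ is a flacet.
\end{proof}

The following relation is modeled on the quartets used to reconstruct
trees in phylogenetics~\cite{ss}.  For distinct elements $a,b,c,d$, we
say that $[ab|cd]$ \emph{holds} in $M$ if there is a set $J\subseteq
E-\{a,b,c,d\}$ whose union with each of $\{a,c\}$, $\{a,d\}$,
$\{b,c\}$, and $\{b,d\}$ is a basis, while $J\cup\{a,b\}$ is not a
basis.

\begin{lemma}\label{lem:quartet}
  Let $a,b,c,d$ be distinct elements of a matroid $M$.
  \begin{itemize}
  \item[(i)] If, for some set $X$, one component of $M|X$ contains $a$
    and $b$, and one component of $M/X$ contains $c$ and $d$, then
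    $[ab|cd]$ holds.
  \item[(ii)] Assume the bases of $M$ are the sets $B$ of size $r(M)$
    that obey given upper bounds on $|B\cap S|$, for $S$ in a family
    $\mathcal{S}$.  If $[ab|cd]$ holds, then
    $S\cap\{a,b,c,d\}=\{a,b\}$ for some $S\in\mathcal{S}$.
  \end{itemize}
\end{lemma}

\begin{proof}
  In (i), a circuit through $a$ and $b$ gives bases $I\cup a$ and
  $I\cup b$ of $M|X$.  Likewise $M/X$ has bases $I'\cup c$ and $I'\cup
  d$.  Take $J=I\cup I'$.  In (ii), let $S$ be a set whose bound fails
  for $J\cup\{a,b\}$.  Replacing either of $a,b$ by either of $c,d$
  must lower the size of the intersection with $S$, so $a,b\in S$ and
  $c,d\notin S$.
\end{proof}

\subsection{Tree matroids}
A \emph{tree on $E$} is a tree $T$ together with a partition of $E$
into possibly empty sets $E_v$, one for each vertex $v$.  We call $v$
\emph{empty} if $E_v=\emptyset$.  For an edge $e=uv$, let $S_{ue}$ be
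the union of the sets $E_z$ over the vertices $z$ in the component of
$T-e$ that contains $u$.  The sets $S_{ue}$ and $S_{ve}$ are the
\emph{sides} of $e$, and $e$ \emph{displays} the partition
$\{S_{ue},S_{ve}\}$.

\begin{dfn}
  Let $T$ be a tree on $E$.  A matroid $M$ on $E$ is a
  \emph{$T$-matroid} if there are integers $c(S)$ such that the bases
  of $M$ are the sets $B$ of size $r(M)$ with $|B\cap S|\leq c(S)$ for
  all sides $S$.  A \emph{tree matroid} is a matroid that is a
  $T$-matroid for some $T$.
\end{dfn}

Necessarily $c(S)\geq r(S)$, so we may take $c(S)=r(S)$.  The dual of
a $T$-matroid is a $T$-matroid since the complement of a side is a
side.  If $X$ is independent and $Y$ is coindependent, then the bases
of $M/X\del Y$ are the sets $B\subseteq E-(X\cup Y)$ for which $B\cup
X$ is a basis of $M$; thus, minors of $T$-matroids are $T$-matroids,
with the remaining elements left in place.  Joining two trees by an
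edge shows that direct sums of tree matroids are tree matroids.

Let $\mathcal{T}$ be a nonempty class of trees that is closed under
contracting edges.  Let $\mathcal{L}(\mathcal{T})$ be the class of
direct sums of $T$-matroids with $T\in\mathcal{T}$.  It is closed
under minors, duals, and direct sums, so its excluded minors are
connected.  For $k\geq 2$, we write $\mathcal{L}_k$ for the class that
comes from the trees with at most $k$ leaves.

The bases of a lattice path matroid are the sets of north steps of the
lattice paths that lie between two given
paths~\cite[Theorem~3.3]{lpm1}.  Thus, they are the sets of a given
size that obey upper and lower bounds on the initial segments of a
linear order.  Conversely, a nonempty set of lattice paths that is
defined by such bounds consists of all paths between its lowest and
highest members.  A lower bound on an initial segment is an upper
bound on its complement, so lattice path matroids are the $T$-matroids
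for paths $T$.  Since $\mathcal{L}$ is closed under direct sums,
$\mathcal{L}_2=\mathcal{L}$.

Sets $F$ and $G$ \emph{cross} if $F\cap G$, $F-G$, $G-F$, and
$E-(F\cup G)$ are all nonempty.  No two sides of a tree cross.  We use
the following converse, due to P.~Buneman
(see~\cite[Theorem~3.1.4]{ss}): given a set of partitions of $E$ into
two nonempty blocks, with no two blocks crossing, there is a tree on
$E$, unique up to isomorphism, whose edges display exactly these
partitions, each once.  A \emph{flacet partition} is a partition
$\{F,E-F\}$ in which $F$ is a flacet.

\begin{prop}\label{prop:tree}
  A connected matroid $M$ is a tree matroid if and only if no two of
  its flacets cross.  In that case, let $T(M)$ be the tree whose edges
  display the flacet partitions, each once.  Then $M$ is a
  $T(M)$-matroid.  If $M$ is a $T$-matroid, then $T$ displays every
  flacet partition, so $T(M)$ is obtained from $T$ by keeping one edge
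  for each flacet partition and contracting all other edges.
\end{prop}

\begin{proof}
  Let $F$ be a flacet of the $T$-matroid $M$.  Consider the smallest
  subtrees of $T$ that hold all elements of $F$ and of $E-F$,
  respectively.  A common vertex would lie on the path between two
  elements $a,b\in F$ and on the path between two elements $c,d\in
  E-F$.  No edge would then separate $\{a,b\}$ from $\{c,d\}$,
  contrary to Lemma~\ref{lem:quartet}.  Thus, the subtrees are
  disjoint, so $F$ is a side.  The remaining assertions follow from
  Buneman's theorem and Lemma~\ref{lem:bases}.
\end{proof}

In particular, a connected tree matroid $M$ is in
$\mathcal{L}(\mathcal{T})$ if and only if $T(M)\in\mathcal{T}$.

\subsection{Weighted trees}
We now give the parameters in which we state our results.  The
\emph{ports} at a vertex $v$ of a tree on $E$ are the edges incident
with $v$ and the elements of $E_v$.  Each element $x$ has weight
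$w_x=1$.

\begin{dfn}
  A \emph{weighted tree} $W$ is a tree on $E$ with a nonnegative
  integer $w_e$ for each edge $e$ and nonnegative integers $a_v$ and
  $b_v$ for each vertex $v$, such that
  \begin{itemize}
  \item[(W1)] $w_e\leq a_v$ and $w_e\leq b_v$ for each edge $e$ at
    $v$, and
  \item[(W2)] $a_v+b_v$ is the total weight of the ports at $v$.
  \end{itemize}
\end{dfn}

A \emph{state} at $v$ gives each port $p$ at $v$ an integer $y_{vp}$,
with $0\leq y_{vp}\leq w_p$, so that these integers sum to $a_v$.  A
\emph{flow} consists of a state at each vertex, with
$y_{ue}+y_{ve}=w_e$ for each edge $e=uv$.  Its \emph{support} is the
set of elements that get the value $1$.  By (W1) and (W2), each
integer from $0$ to $w_e$ is the value $y_{ve}$ in some state at $v$.
Working outward from a vertex, we see that every state extends to a
flow.

\begin{prop}\label{prop:weights}
  The supports of the flows of a weighted tree $W$, with underlying
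  tree $T$, are the bases of a $T$-matroid $M[W]$, in which
  $w_e=\lambda(S_{ue})$.  Every $T$-matroid arises from exactly one
  weighting of $T$.  Interchanging $a_v$ and $b_v$ at all vertices
  gives the dual matroid.
\end{prop}

\begin{proof}
  Let $y$ be a flow with support $B$.  Summing the states over all
  vertices gives $|B|=\sum_v a_v-\sum_e w_e$.  Summing over one
  component of $T-e$ shows that $|B\cap S_{ue}|+y_{ue}$ is the same for
  all flows.

  Let $y'$ be a flow with support $B'$, and let $x\in B-B'$.  At the
  vertex that holds $x$, we have $y>y'$ on the port $x$, so $y<y'$ on
  some other port.  If that port is an edge, then $y>y'$ at its other
  end, and we repeat the argument there.  This traces a path from $x$
  to some $x'\in B'-B$.  At each vertex of the path, move one unit of
  $y$ from the port facing $x$ to the port facing $x'$.  The result is
  a flow with support $(B-x)\cup x'$, so $M[W]$ is a matroid.  Since
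  $y_{ue}=0$ in some flow, every flow satisfies
  \begin{equation}\label{eq:flow}
    y_{ue}=r(S_{ue})-|B\cap S_{ue}|.
  \end{equation}
  Adding this over the two ends of $e$ gives $w_e=\lambda(S_{ue})$.
  Thus, the matroid determines the edge weights and the flows, and so
  all of $W$.

  Now let $M$ be any matroid on $E$ and set $w_e=\lambda(S_{ue})$.
  For a set $B$ of size $r(M)$, define $y$ on edges by~(\ref{eq:flow})
  and on elements as the indicator function of $B$.  Then
  $y_{ue}+y_{ve}=w_e$, and
  $$\sum_p y_{vp}=r(M)+\sum_{e=uv}\bigl(w_e-r(S_{ue})\bigr),$$
  where the sums are over the ports and the edges at $v$.  This number
  does not depend on $B$; call it $a_v$ and define $b_v$ by (W2).
  Thus, $y$ is a flow if and only if $|B\cap S|\leq r(S)$ for all
  sides $S$.  In particular, bases give flows, so $a_v,b_v\geq 0$.
  Among these flows, $y_{ve}$ takes both values $w_e$ and $0$, which
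  gives (W1).  By the first paragraph, all flows of this weighted tree
  have supports of size $r(M)$ and satisfy~(\ref{eq:flow}).  Hence the
  supports are exactly the sets $B$ of size $r(M)$ with $|B\cap S|\leq
  r(S)$ for all sides $S$.

  If $M$ is a $T$-matroid, these sets are its bases.  If $M=M[W]$,
  then the construction returns $W$, so $M[W]$ is a $T$-matroid.  For
  the last assertion, replace each $y_{vp}$ by $w_p-y_{vp}$.
\end{proof}

One may view $M[W]$ as the result of gluing together the uniform
matroids $U_{a_v,a_v+b_v}$.  When all edge weights are $1$, the gluing
is by $2$-sums, as in the tree decompositions of W.~Cunningham and
J.~Edmonds~\cite{ce}.

Deleting the edges of weight zero expresses $M[W]$ as the direct sum
of the matroids of the resulting weighted trees.  If $v$ is an empty
vertex of degree two, then both edges at $v$ have weight $a_v=b_v$,
and suppressing $v$ does not change the matroid.

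\begin{lemma}\label{lem:flacet}
  Assume $W$ has at least one edge and all edge weights are positive.
  Then no leaf is empty and $M[W]$ is connected.  If $e=uv$ and
  neither $u$ nor $v$ is an empty vertex of degree two, then $S_{ue}$
  is a flacet if and only if $w_e<b_u$ and $w_e<a_v$.
\end{lemma}

\begin{proof}
  Let $M=M[W]$.  A leaf $z$ with edge $f$ has
  $|E_z|=a_z+b_z-w_f\geq w_f>0$.  Say that an element is \emph{behind}
  a port $p$ at $u$ if it is $p$ or it is in the far side of the edge
  $p$.  Thus, some element is behind each port.

  Let $x$ and $x'$ be behind distinct ports $p$ and $q$ at $u$, and
  take a state at $u$ with $y_{up}>0$ and $y_{uq}<w_q$.  We claim that
  it extends to a flow whose support $B$ contains $x$ but not $x'$,
  and for which $(B-x)\cup x'$ is a basis.  Walking from $u$ toward
  $x'$, we enter each vertex $z$ by an edge $f$ with $y_{zf}>0$.  Fewer
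  than $a_z$ units remain for the other ports, whose total weight is
  at least $a_z$, so we can keep the value on the next port below its
  weight.  Walking toward $x$, we enter each vertex $z$ by an edge $f$
  with $y_{zf}<w_f\leq a_z$, so we can make the value on the next port
  positive.  Complete these states to a flow.  Moving one unit along
  the path, as in the last proof, proves the claim.

  Since $a_u,b_u\geq 1$, there are at least two ports at $u$, and a
  state as above exists for any two of them.  Thus, any two elements
  behind different ports are in a common circuit, so $M$ is connected.

  Let $S=S_{ue}$.  By~(\ref{eq:flow}), the bases of $M|S$ are the sets
  $B\cap S$ that come from flows with $y_{ue}=0$.  Assume $w_e<b_u$.
  The other ports at $u$ then have total weight more than $a_u$, so
  there are at least two of them, and for any two a state as above
  exists with $y_{ue}=0$.  By the claim, $M|S$ is connected and
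  $|S|\geq 2$.  Now assume $w_e=b_u$.  If $y_{ue}=0$, then $y_{up}=w_p$
  for all other ports $p$, so the set of elements behind each such
  port is a separator of $M|S$.  If there is only one such port, then
  it is an element, by the hypothesis on $u$.  Thus, $M|S$ is
  disconnected or $|S|=1$.

  By duality, $M/S$ is connected and has at least two elements if and
  only if $w_e<a_v$.
\end{proof}

\begin{dfn}
  A weighted tree is \emph{reduced} if it has at least one edge, all
  edge weights are positive, and the ends of each edge $e$ can be
  named $u$ and $v$ so that $w_e<b_u$ and $w_e<a_v$.
\end{dfn}

In a reduced weighted tree, for each edge $e=uv$,
\begin{equation}\label{eq:tight}
  \text{if } w_e=a_u, \text{ then } w_e<b_u \text{ and } w_e<a_v.
\end{equation}
Hence no vertex of degree at most two is empty, and so distinct edges
display distinct partitions.  Propositions~\ref{prop:tree}
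and~\ref{prop:weights} and Lemma~\ref{lem:flacet} now give the
following result.

\begin{cor}\label{cor:canonical}
  The map $W\mapsto M[W]$ is a bijection from isomorphism classes of
  reduced weighted trees to isomorphism classes of connected
  nonuniform tree matroids.  The underlying tree of $W$ is $T(M[W])$.
\end{cor}

An \emph{$a$-path} from $v_0$ is a path $v_0v_1\cdots v_t$, with
$t\geq 0$, in which each edge $v_iv_{i+1}$ has weight $a_{v_i}$.  We
define \emph{$b$-paths} in the same way, using $b_{v_i}$.  If $W$ is
reduced, then $a$ strictly increases along $a$-paths,
by~(\ref{eq:tight}).  The next lemma describes contractions; its dual,
using $b$-paths, describes deletions.

\begin{lemma}\label{lem:contract}
  Let $W$ be reduced and let $x\in E_v$.  Let $Q$ be the union of the
  $a$-paths from $v$, viewed as a tree with root $v$, and let $t_u$ be
  the number of children of $u$ in $Q$.  Remove $x$, set
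  $$a'_u=a_u-1,\qquad b'_u=b_u-t_u,\qquad w'_e=w_e-1$$
  for the vertices and edges of $Q$, and keep all other values.  The
  result is a weighted tree $W'$, and $M[W']=M[W]/x$.  Also, for each
  edge $f$ at any vertex $u$, either
  \begin{itemize}
  \item[(i)] $b'_u-w'_f\geq b_u-w_f$, or
  \item[(ii)] for some edge $g\ne f$ at $u$, the total weight in $W'$
    of the ports at $u$ other than $g$ is $b'_u$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For $u$ in $Q$, its \emph{parent port} is $x$ if $u=v$, and is the
  edge to its parent otherwise.  The total weight at $u$ drops by
  $1+t_u$, so (W2) holds.  An edge at $u$ that is not in $Q$ has
  weight less than $a_u$, so $w'_f\leq a'_u$ for all edges $f$ at $u$.
  If an edge $g\neq f$ joins $u$ to a child, then $w'_g=a'_u$, which
  gives (ii).  Otherwise, either $b'_u=b_u$ or both $b_u$ and $w_f$
  drop by one, which gives (i).  In each case $w'_f\leq b'_u$, so (W1)
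  holds.

  Consider a flow of $W$ whose support contains $x$.  If its value at
  $u$ on the parent port is positive, then $y_{ug}\leq a_u-1=w_g-1$
  for each edge $g$ to a child, so the value of $g$ at the child is
  positive.  By induction, each vertex of $Q$ has a positive value on
  its parent port.  Subtracting one from each of these values is a
  bijection onto the flows of $W'$, and it removes $x$ from the
  support.
\end{proof}

\section{The Excluded Minors of Classes of Tree Matroids}\label{sec:ex}

As in~\cite{bonin}, $\mathcal{W}_3$ is the rank-$3$ wheel $M(K_4)$ and
$\mathcal{W}^3$ is the rank-$3$ whirl.  For $n\geq 3$, let $A_n$ be
the rank-$n$ matroid on $2n$ elements whose bases are all $n$-subsets
except for two, which have exactly one element in common.

\begin{thm}\label{thm:all}
  The excluded minors of the class of tree matroids are
  $\mathcal{W}_3$, $\mathcal{W}^3$, and $A_n$ for $n\geq 3$.
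\end{thm}

To state the result for $\mathcal{L}_k$, we name three kinds of
vertices in a reduced weighted tree.  The \emph{weight} of a leaf is
the weight of its edge.  A leaf $v$ of weight $w$ is a \emph{circuit
  leaf} if $(a_v,b_v)=(w,w+1)$, and a \emph{cocircuit leaf} if
$(a_v,b_v)=(w+1,w)$; the set $E_v$ is then a circuit, respectively a
cocircuit, of size $w+1$.  If $u$ is the neighbor of $v$, then $w<a_u$
in the first case and $w<b_u$ in the second, since the tree is
reduced.  A \emph{fork} is a vertex $v$ of degree three, with
$|E_v|=1$ and $a_v=b_v=2$, that is adjacent to both a circuit leaf and
a cocircuit leaf.  Its three edges have weight one.

\begin{thm}\label{thm:leaves}
  For each $k\geq 2$, the excluded minors of $\mathcal{L}_k$ are
  $\mathcal{W}_3$, $\mathcal{W}^3$, the matroids $A_n$ for $n\geq 3$,
  and the matroids $M[W]$ where $W$ is a reduced weighted tree with
  exactly $k+1$ leaves such that
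  \begin{enumerate}
  \item each leaf is a circuit leaf or a cocircuit leaf,
  \item each other vertex is empty or is a fork,
  \item from each circuit leaf of weight at least two, some $a$-path
    leads to a vertex $u$ that is adjacent to two circuit leaves of
    weight $a_u-1$, and
  \item from each cocircuit leaf of weight at least two, some $b$-path
    leads to a vertex $u$ that is adjacent to two cocircuit leaves of
    weight $b_u-1$.
  \end{enumerate}
\end{thm}

In (3) and (4), the starting leaf may be one of the two leaves at $u$.
By Corollary~\ref{cor:canonical}, nonisomorphic weighted trees give
nonisomorphic excluded minors.  By (2), no vertex has degree two, so
these trees have at most $2k$ vertices.  The next theorem gives a
similar bound for every class of trees.

\begin{thm}\label{thm:general}
  Let $\mathcal{T}$ be a nonempty class of trees that is closed under
  contraction.  Choose $s$ so that each tree not in $\mathcal{T}$ has
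  a contraction with at most $s$ edges that is not in $\mathcal{T}$.
  Each excluded minor of $\mathcal{L}(\mathcal{T})$ other than
  $\mathcal{W}_3$, $\mathcal{W}^3$, and the matroids $A_n$ is $M[W]$
  for a reduced weighted tree $W$ with at most $3s$ vertices.  For each
  underlying tree, the weightings that occur are the integer solutions
  of finitely many systems of linear equations and inequalities.  In
  particular, the number of $n$-element excluded minors is bounded by
  a polynomial in $n$.
\end{thm}

Such an integer $s$ always exists since finite trees are
well-quasi-ordered under minors~\cite{kruskal}.  The conclusion fails
for cycles.  A \emph{multi-path matroid} is a transversal matroid that
can be presented by an antichain of intervals in a cyclic order on its
ground set; these matroids form a minor-closed class~\cite{multi}.

\begin{thm}\label{thm:cycle}
  For all sufficiently large $n$, the class of multi-path matroids has
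  at least $1.3^n$ nonisomorphic excluded minors with $n$ elements.
\end{thm}

The proofs are arranged as follows.
\begin{itemize}
\item[(3.1)] We show that crossing flacets in an excluded minor of the
  class of tree matroids are circuit-hyperplanes that share one
  element, and we deduce Theorem~\ref{thm:all}.
\item[(3.2)] We determine the leaves of the other excluded minors of
  $\mathcal{L}_k$, and we find which contractions destroy a leaf.
\item[(3.3)] We prove Theorem~\ref{thm:leaves} and obtain Bonin's list
  from the case $k=2$.
\item[(3.4)] We prove Theorem~\ref{thm:general}.
\item[(3.5)] We prove Theorem~\ref{thm:cycle}.
\end{itemize}

\subsection{Crossing flacets}\label{sec:cross}

\begin{lemma}\label{lem:cross}
  Let $M$ be an excluded minor of the class of tree matroids.  If $F$
  and $G$ are crossing flacets of $M$, then they are
  circuit-hyperplanes and $|F\cap G|=|E-(F\cup G)|=1$.
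\end{lemma}

\begin{proof}
  Set $M_F=(M|F)\oplus(M/F)$, and define $M_G$ likewise.  Let $\circ$
  denote either deletion or contraction.  Since $F$ is a cyclic flat,
  for each $z\in E$ we have
  $$M_F\circ z=\bigl((M\circ z)|(F-z)\bigr)\oplus
  \bigl((M\circ z)/(F-z)\bigr),$$
  and similarly for $G$.  Take $a\in F\cap G$, $b\in F-G$, $c\in G-F$,
  and $d\notin F\cup G$, all different from $z$.  Since $M\circ z$ is
  a tree matroid and sides do not cross, $[ab|cd]$ and $[ac|bd]$
  cannot both hold in it, by Lemma~\ref{lem:quartet}(ii).  Part (i) of
  that lemma gives the following statement for all such choices.
  \begin{itemize}
  \item[$(*)$] One of the pairs $\{a,b\}$, $\{c,d\}$ meets two
    components of $M_F\circ z$, or one of the pairs $\{a,c\}$,
    $\{b,d\}$ meets two components of $M_G\circ z$.
  \end{itemize}

  Assume $|F\cap G|\geq 2$ and fix $z\in F\cap G$.  Each of $M|F$ and
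  $M|G$ stays connected under one of the two ways to remove $z$, and
  by $(*)$ they do not both stay connected under the same one.  By
  symmetry, assume $(M|F)\del z$ and $(M|G)/z$ are connected.  By
  $(*)$, no component of $(M|F)/z$ meets both $F\cap G$ and $F-G$, and
  no component of $(M|G)\del z$ meets both $F\cap G$ and $G-F$.  Let
  $C$ be a circuit of $M|F$ that contains $z$ and another element of
  $F\cap G$.  Since $C-z$ is a circuit of $(M|F)/z$, we get
  $C\subseteq F\cap G$.  Let $D$ be a cocircuit of $M|G$ that contains
  $z$ and an element of $G-F$.  Since $D-z$ is a cocircuit of
  $(M|G)\del z$, we get $D-z\subseteq G-F$.  Thus, a circuit and a
  cocircuit of $M|G$ meet in exactly one element, which is impossible.
  Hence $F\cap G$ is a singleton $\{a\}$.  The same argument, applied
  to the flacets $E-F$ and $E-G$ of the excluded minor $M^*$, gives
  $|E-(F\cup G)|=1$.

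  Recall that $|F-G|\geq 2$, and fix $z\in F-G$.  If $(M/G)/z$ were
  connected, then, by $(*)$ applied to each $b\in F-\{a,z\}$, the set
  $\{a\}$ would be a component of $(M|F)/z$.  Since that matroid has no
  coloops, $z$ would be parallel to $a$, contrary to $G$ being a flat.
  Thus, $(M/G)\del z$ is connected.  By $(*)$, the set $\{a\}$ is a
  component of $(M|F)\del z$, so $a$ is a coloop of that matroid.
  Hence each circuit of $M|F$ through $a$ contains $z$.  This holds
  for all $z\in F-a$, so $F$ is a circuit.  By symmetry, so is $G$.  By
  duality, both are hyperplanes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
  Let $M$ be an excluded minor.  It is connected, so it has crossing
  flacets $F$ and $G$ by Proposition~\ref{prop:tree}.  Let $n=r(M)$.
  By Lemma~\ref{lem:cross}, $|F|=|G|=n\geq 3$, and we may write $F\cap
  G=\{a\}$ and $E-(F\cup G)=\{d\}$.  If there are no other flacets,
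  then $M$ is $A_n$ by Lemma~\ref{lem:bases}.

  Let $H$ be another flacet.  Being a proper nonempty cyclic flat, $H$
  is incomparable to the circuit-hyperplanes $F$ and $G$.  Since
  $|H-G|\geq 2$, the set $H$ meets $F$.  Since $|G-H|\geq 2$, some
  element of $G$ is outside $F\cup H$.  Thus, $H$ crosses $F$, and
  likewise it crosses $G$.  By Lemma~\ref{lem:cross}, $|H|=n$ and
  $|H\cap F|=|H\cap G|=1$.  Hence $n=3$ and $H=\{b,c,d\}$ for some
  $b\in F-G$ and $c\in G-F$.  Two such lines share only $d$, so there
  are one or two of them.  Accordingly, $M$ is $\mathcal{W}^3$ or
  $\mathcal{W}_3$.

  Conversely, each listed matroid has crossing flacets.  In each, all
  nonbases of size $r(M)$ are circuit-hyperplanes.  At most two of
  these avoid any given element $z$, and if two do, then their union is
  $E-z$.  At most two contain $z$, and if two do, then they share only
  $z$.  Thus, $M\del z$ and $M/z$ are $T$-matroids for a path $T$ on
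  three vertices.
\end{proof}

The last paragraph also shows that $\mathcal{W}_3$, $\mathcal{W}^3$,
and $A_n$ are excluded minors of each $\mathcal{L}_k$.  By
Theorem~\ref{thm:all} and Corollary~\ref{cor:canonical}, any other
excluded minor of a class $\mathcal{L}(\mathcal{T})$ is $M[W]$ for a
reduced weighted tree $W$ whose underlying tree is not in
$\mathcal{T}$.

\subsection{Leaves}
Fix $k\geq 2$.  Call a reduced weighted tree \emph{trim} if it has
exactly $k+1$ leaves, each of which is a circuit leaf or a cocircuit
leaf and has a neighbor of degree at least three.

\begin{lemma}\label{lem:trim}
  If $W$ is reduced and $M=M[W]$ is an excluded minor of
  $\mathcal{L}_k$, then $W$ is trim.
\end{lemma}

\begin{proof}
  The underlying tree $T$ has more than $k$ leaves.  Let $v$ be a leaf,
  with edge $f=uv$ of weight $w$, and let $x\in E_v$.  By duality,
  assume $w<b_v$ and $w<a_u$.  If $a_v>w$, then, by
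  Lemma~\ref{lem:contract}, contracting $x$ only lowers $a_v$.  The
  result is a reduced weighting of $T$, contrary to
  $M/x\in\mathcal{L}_k$.  Thus, $a_v=w$.  Deleting $x$ only lowers
  $b_v$, so the same argument gives $b_v=w+1$.  Hence $v$ is a circuit
  leaf.  By Lemma~\ref{lem:flacet}, $T(M\del x)=T/f$.  This tree has
  at most $k$ leaves, so $T$ has $k+1$ leaves and $u$ has degree at
  least three.
\end{proof}

\begin{lemma}\label{lem:kill}
  Let $W$ be trim and let $x\in E_v$.  Then $M[W]/x\in\mathcal{L}_k$
  if and only if
  \begin{itemize}
  \item[(i)] $a_v=1$, or
  \item[(ii)] $v$ is a cocircuit leaf, or
  \item[(iii)] some $a$-path from $v$ ends at a vertex $u$ that is
    adjacent to a circuit leaf, other than $v$, of weight $a_u-1$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $T$ be the underlying tree, and let $Q$ and $W'$ be as in
  Lemma~\ref{lem:contract}.

  Assume $a_v=1$.  All edges at $v$ have weight zero in $W'$, so it
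  suffices to show that each component $K$ of $T-v$ has at most $k$
  leaves.  This is clear if $v$ is a leaf, since its neighbor has
  degree at least three.  Otherwise, at least two leaves of $T$ lie
  outside $K$; when $v$ has degree two, this is because no leaf has a
  neighbor of degree two.  At most one leaf of $K$ is not a leaf of
  $T$, so $K$ has at most $k$ leaves.

  Now assume $a_v\geq 2$.  Since $a$ increases along $a$-paths, all
  edge weights of $W'$ are positive, so $M[W']$ is connected.  The
  partition displayed by the edge at a leaf is displayed by no other
  edge, and contracting that edge lowers the number of leaves.  Thus,
  by Proposition~\ref{prop:tree}, $M[W']\in\mathcal{L}_k$ if and only
  if some leaf is \emph{lost}, meaning that neither side of its edge is
  a flacet of $M[W']$.  We apply Lemma~\ref{lem:flacet} to each leaf
  $z$; let its edge be $f=uz$, of weight $w$.

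  Let $z$ be a circuit leaf, so $w<a_u$.  If $z=v$, then $f$ is in $Q$,
  and $w'_f=w-1$ is less than both $b'_z=w$ and $a'_u=a_u-1$; thus, $z$
  is not lost.  If $z\ne v$, then $f$ is not in $Q$, so the values on
  $f$ and $z$ do not change.  Thus, $z$ is lost exactly when $a'_u=w$,
  that is, when $u$ is in $Q$ and $w=a_u-1$.  This is condition (iii).

  Let $z$ be a cocircuit leaf, so $w<b_u$.  If $z=v$, then
  $a'_z=b'_z=w'_f$, so $z$ is lost; this is condition (ii).  If $z\ne
  v$, then $z$ is in $Q$ if and only if $f$ is, so $w'_f<a'_z$.  Also,
  $w'_f<b'_u$.  This is immediate in case (i) of
  Lemma~\ref{lem:contract}, and in case (ii) it holds since $u$ has a
  third edge, of positive weight, besides $f$ and $g$.  Thus, $z$ is
  not lost.
\end{proof}

\subsection{Completing the list}

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
  Assume first that $W$ is reduced, has $k+1$ leaves, and satisfies
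  (1)--(4).  No vertex has degree two, so $W$ is trim.  Each nonempty
  vertex satisfies a condition in Lemma~\ref{lem:kill}: circuit leaves
  of weight one satisfy (i), cocircuit leaves satisfy (ii), and forks
  and the other circuit leaves satisfy (iii).  Thus, all
  single-element contractions of $M[W]$ are in $\mathcal{L}_k$, and,
  by duality, so are all single-element deletions.  Since
  $M[W]\notin\mathcal{L}_k$, it is an excluded minor.

  Conversely, let $W$ be reduced and let $M[W]$ be an excluded minor.
  By Lemma~\ref{lem:trim}, $W$ is trim, so (1) holds.  Each nonempty
  vertex satisfies one of the conditions in Lemma~\ref{lem:kill} and
  one of their duals.  In particular, each circuit leaf of weight at
  least two satisfies (iii).

  To prove (3), let $v$ be such a leaf.  Among the vertices $u$ that
  are reached by $a$-paths from $v$ and are adjacent to a circuit leaf
  $z$ of weight $a_u-1$, choose one with $a_u$ largest.  Since
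  $a_u>a_v\geq 2$, the leaf $z$ has weight at least two.  Hence some
  $a$-path from $z$ ends at a vertex $u'$ that is adjacent to a circuit
  leaf $z'\ne z$ of weight $a_{u'}-1$.  This path passes through $u$.
  Joining its part from $u$ to $u'$ to the $a$-path from $v$ to $u$
  gives a walk along which $a$ strictly increases, and so gives an
  $a$-path.  The choice of $u$ forces $u'=u$.  This proves (3), and (4)
  follows by duality.

  To prove (2), let $v$ be a nonempty vertex that is not a leaf.  By
  Lemma~\ref{lem:kill}, there is an edge $f$ at $v$ such that either
  $w_f=a_v$, or $f$ leads to a circuit leaf and $w_f=a_v-1$.  Dually,
  there is an edge $g$ at $v$ such that either $w_g=b_v$, or $g$ leads
  to a cocircuit leaf and $w_g=b_v-1$.  We may take $f\ne g$.  Indeed,
  if $a_v=1$, then any edge at $v$ can serve as $f$, and similarly for
  $g$ if $b_v=1$.  Otherwise, when $w_f=a_v$ we take $f$ to be the
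  first edge of the path in (iii), which does not lead to a leaf, and
  we choose $g$ likewise.  Then $f=g$ would force $w_f=a_v=b_v$,
  contrary to~(\ref{eq:tight}).

  By (W2), the ports at $v$ other than $f$ and $g$ have total weight
  $$(a_v-w_f)+(b_v-w_g),$$
  and each summand is $0$ or $1$.  This total is positive since $v$ is
  nonempty, so $v$ is adjacent to a leaf.  Thus, $v$ has a third edge
  $h$, and the total is at least two.  It follows that both summands
  are $1$, that $v$ has degree three, and that $|E_v|=w_h=1$.  In
  particular, $f$ leads to a circuit leaf $z$, the edge $g$ leads to a
  cocircuit leaf, and $a_v,b_v\geq 2$.

  Assume $a_v\geq 3$.  Then $z$ has weight at least two, so it
  satisfies (iii).  The path in (iii) cannot use $h$, since $w_h<a_v$,
  and it cannot end at a leaf, so it ends at $v$.  But any circuit leaf
  at $v$ other than $z$ has weight $w_h=1<a_v-1$, a contradiction.
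  Thus, $a_v=2$.  Dually, $b_v=2$, so $v$ is a fork.
\end{proof}

We now specialize to $k=2$, using the names in~\cite{bonin}.  Let
$B_{n,j}$ be the truncation to rank $n$ of the direct sum of circuits
of sizes $n$, $n$, and $j$.  To form $D_n$, truncate the direct sum of
two $(n-1)$-circuits to rank $n-1$, add a coloop, and take the free
extension.  To form $R_3$, start with $U_{2,4}$ and replace two
elements by parallel pairs and a third by a series pair.

\begin{cor}[Bonin~\cite{bonin}]
  The excluded minors of $\mathcal{L}$ are $\mathcal{W}_3$,
  $\mathcal{W}^3$, $A_n$ for $n\geq 3$, $B_{n,j}$ for $n\geq j\geq 2$,
  $D_n$ for $n\geq 4$, $R_3$, and their duals.
\end{cor}

\begin{proof}
  For $k=2$, the trees in Theorem~\ref{thm:leaves} are stars with
  three leaves.  Let $u$ be the center.  By duality, assume at least
  two leaves are circuit leaves.  If $u$ is a fork, we get $R_3$.  Now
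  let $u$ be empty.

  Assume there are three circuit leaves, and set $n=a_u\geq 2$.  If
  all weights are one, then $a_u+b_u=3$, so $n=2$.  Otherwise (3)
  applies.  In both cases the weights are $n-1$, $n-1$, and $j-1$ with
  $2\leq j\leq n$.  All such values occur, and they give $B_{n,j}$.

  Assume there is a cocircuit leaf.  It has weight one by (4).  Since
  $a_u,b_u\geq 2$, some circuit leaf has weight at least two, so, by
  (3), both have weight $a_u-1$.  All values $a_u\geq 3$ occur, and
  they give $D_n$ with $n=a_u+1$.
\end{proof}

\subsection{Other classes of trees}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Let $M=M[W]$ be an excluded minor, where $W$ is reduced and has
  underlying tree $T$.  Choose a set $Z$ of at most $s$ edges of $T$ so
  that the tree $T_Z$, obtained by contracting all other edges, is not
  in $\mathcal{T}$.  We claim that each vertex $v$ of degree at most
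  two is incident with an edge in $Z$.

  Assume not, and fix $x\in E_v$.  By~(\ref{eq:tight}), no edge at $v$
  has weight $a_v=b_v$.  By (W2), since $v$ is nonempty, two different
  edges at $v$ cannot have weights $a_v$ and $b_v$.  Thus, by duality,
  we may assume that no edge at $v$ has weight $a_v$.  Contracting $x$
  then lowers only $a_v$.  By Lemma~\ref{lem:flacet}, $M/x$ is
  connected and each edge in $Z$ displays a flacet partition of $M/x$.
  These partitions are distinct since $v$ is the only vertex of degree
  at most two that can have become empty.  Thus, $T(M/x)$ contracts to
  $T_Z$, contrary to $M/x\in\mathcal{L}(\mathcal{T})$.

  By the claim, at most $2s$ vertices have degree at most two.  If any
  vertex has larger degree, then distinct leaves have distinct edges,
  so there are at most $s$ leaves and hence fewer than $s$ vertices of
  larger degree.  Thus, $T$ has at most $3s$ vertices.

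  Now fix $T$.  The numbers $a_v$, $b_v$, and $w_e$ determine the
  matroid up to isomorphism since (W2) expresses each $|E_v|$ as a
  linear function of them.  Whether they give a reduced weighted tree,
  and which vertices are empty, is decided by finitely many linear
  comparisons.  Once we know which of the equations $w_e=a_v$ and
  $w_e=b_v$ hold, Lemma~\ref{lem:contract} and its dual give the
  weights for each single-element minor by subtracting known
  constants.  To find the trees of the components of that minor, we
  delete the edges of weight zero, suppress the empty vertices of
  degree two, and apply Lemma~\ref{lem:flacet}; an isolated vertex
  contributes a uniform matroid, which is in
  $\mathcal{L}(\mathcal{T})$.  Each step depends only on finitely many
  further linear comparisons.  Listing the outcomes for which all
  resulting trees are in $\mathcal{T}$ gives the required systems.

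  Finally, $w_e=\lambda(S_{ue})\leq |S_{ue}|$, so $a_v+b_v\leq |E|$ by
  (W2).  Thus, an $n$-element excluded minor $M[W]$ is specified by one
  of finitely many trees and a bounded number of integers between $0$
  and $n$.
\end{proof}

\subsection{Cycles}

Recall that if $\mathcal{H}$ is a family of $r$-subsets of an $n$-set,
with $2\leq r\leq n-2$, and $|H-H'|\geq 2$ for all distinct
$H,H'\in\mathcal{H}$, then the $r$-subsets not in $\mathcal{H}$ are
the bases of a sparse paving matroid $M(\mathcal{H})$, whose
circuit-hyperplanes are the members of $\mathcal{H}$.

\begin{lemma}\label{lem:arcs}
  Assume, in addition, that $\mathcal{H}$ consists of $t$ intervals in
  a cyclic order.  If $t>r$, then $M(\mathcal{H})$ is not transversal.
  If $t\leq\min(r,n-r)$, then $M(\mathcal{H})$ is a multi-path matroid.
\end{lemma}

\begin{proof}
  A transversal matroid of rank $r$ has a presentation by $r$ sets.  By
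  Hall's theorem, each circuit-hyperplane $H$ is disjoint from one of
  them.  The complement of that set does not span, so it is $H$.  This
  proves the first assertion.

  Now let $t\leq\min(r,n-r)$.  Call the complements of the members of
  $\mathcal{H}$ \emph{short} intervals.  Each lies in two intervals of
  size $n-r+1$, so at least $n-2t\geq r-t$ intervals of that size
  contain no short interval.  Choose $r-t$ of them and call them
  \emph{long}.  The short and long intervals form an antichain of $r$
  intervals; we show that it presents $M(\mathcal{H})$.

  Let $B$ be an $r$-set and let $U$ be the union of $j\geq 1$ of these
  intervals.  Hall's condition $|B\cap U|\geq j$ holds if $U=E$ or
  $|U|\geq n-r+j$.  If $U\ne E$, then cutting the cycle outside $U$
  turns the $j$ intervals into an antichain of intervals in a linear
  order.  If one is long, start with it and add the others, working
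  outward; each adds a new element, so $|U|\geq n-r+j$.  If all are
  short, add them from left to right; each after the first adds at
  least two new elements, so $|U|\geq n-r+j$ unless $j=1$.  Thus, $B$
  fails to be a transversal exactly when it misses a short interval,
  that is, when $B\in\mathcal{H}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
  Let $n\geq 13$, and take a composition of $n$ whose parts are all $2$
  or $3$.  Let it have $r+1$ parts, so $r\geq 4$ and $n\geq 2r+2$.  In
  a cyclically ordered $n$-set, choose $r+1$ elements whose successive
  gaps are these parts, and let $\mathcal{H}$ consist of the intervals
  of size $r$ that start at them.  If the starting elements of $H$ and
  $H'$ are at cyclic distance $d$, then $|H-H'|=\min(d,r)$.  Thus,
  $M=M(\mathcal{H})$ is defined, and it is not transversal by
  Lemma~\ref{lem:arcs}.

  Fix an element $x$.  The members of $\mathcal{H}$ cover the ground
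  set, so at most $r$ of them avoid $x$, and $r\leq (n-1)-r$.  These
  sets are the nonbases of $M\del x$, so $M\del x$ is a multi-path
  matroid by Lemma~\ref{lem:arcs}.  The nonbases of $M/x$ are the
  intervals $H-x$ with $x\in H\in\mathcal{H}$.  There are at most
  $\lceil r/2\rceil\leq\min(r-1,n-r)$ of them, so $M/x$ is also a
  multi-path matroid.  Hence $M$ is an excluded minor.

  Distinct members $H$ and $H'$ of $\mathcal{H}$ are consecutive if and
  only if $|H-H'|\leq 3$, and then $|H-H'|$ is the gap between them.
  Thus, the isomorphism type of $M$ determines the composition up to
  rotation and reflection, so it comes from at most $2(r+1)\leq n$
  compositions.  The number $c_n$ of compositions satisfies
  $c_n=c_{n-2}+c_{n-3}$, so $c_n=\Theta(\rho^n)$ where $\rho>1.32$ is
  the real root of $\rho^3=\rho+1$.  Hence $c_n/n\geq 1.3^n$ for all
  large $n$.
\end{proof}

\begin{thebibliography}{99}

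\bibitem{arw} F.~Ardila, F.~Rinc\'on, and L.~Williams, Positroids and
  non-crossing partitions, \emph{Trans. Amer. Math. Soc.} \textbf{368}
  (2016) 337--363.

\bibitem{bonin} J.~Bonin, Lattice path matroids: the excluded minors,
  \emph{J. Combin. Theory Ser. B} \textbf{100} (2010) 585--599.

\bibitem{positroid} J.~Bonin, A characterization of positroids, with
  applications to amalgams and excluded minors, arXiv:2306.06694.

\bibitem{bcf} J.~Bonin, C.~Chun, and T.~Fife, The excluded minors for
  lattice path polymatroids, arXiv:2110.08434.

\bibitem{multi} J.~Bonin and O.~Gim\'enez, Multi-path matroids,
  \emph{Combin. Probab. Comput.} \textbf{16} (2007) 193--217.

\bibitem{lpm2} J.~Bonin and A.~de Mier, Lattice path matroids:
  structural properties, \emph{European J. Combin.} \textbf{27} (2006)
  701--738.

\bibitem{lpm1} J.~Bonin, A.~de Mier, and M.~Noy, Lattice path
  matroids: enumerative aspects and Tutte polynomials,
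  \emph{J. Combin. Theory Ser. A} \textbf{104} (2003) 63--94.

\bibitem{split} A.~Cameron and D.~Mayhew, Excluded minors for the
  class of split matroids, arXiv:1707.02239.

\bibitem{ce} W.~Cunningham and J.~Edmonds, A combinatorial
  decomposition theory, \emph{Canad. J. Math.} \textbf{32} (1980)
  734--765.

\bibitem{fs} E.~Feichtner and B.~Sturmfels, Matroid polytopes, nested
  sets and Bergman fans, \emph{Port. Math.} \textbf{62} (2005)
  437--468.

\bibitem{laminar} T.~Fife and J.~Oxley, Laminar matroids,
  \emph{European J. Combin.} \textbf{62} (2017) 206--216.

\bibitem{ft} A.~Frank and \'E.~Tardos, Generalized polymatroids and
  submodular flows, \emph{Math. Programming} \textbf{42} (1988)
  489--563.

\bibitem{kruskal} J.~Kruskal, Well-quasi-ordering, the tree theorem,
  and Vazsonyi's conjecture, \emph{Trans. Amer. Math. Soc.}
  \textbf{95} (1960) 210--225.

\bibitem{ox} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford
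  University Press, 2011.

\bibitem{opr} J.~Oxley, K.~Prendergast, and D.~Row, Matroids whose
  ground sets are domains of functions, \emph{J. Austral. Math. Soc.
    Ser. A} \textbf{32} (1982) 380--387.

\bibitem{park} H.~Park, Excluded minors of interval positroids that
  are paving matroids, arXiv:2312.03525.

\bibitem{ss} C.~Semple and M.~Steel, \emph{Phylogenetics}, Oxford
  University Press, 2003.

\end{thebibliography}

\end{document}
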